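\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{re}[thm]{Remark}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\wt}{wt}

\title{Crystal graphs of arbitrary slope, intertwining operators and canonical basic sets for Ariki--Koike algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

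\begin{abstract}
Give the node $(a,b,c)$ of a multipartition the height $m_c+x(b-1)+y(a-1)$. We show that, over any field, the decomposition matrix of an Ariki--Koike algebra is unitriangular with respect to every generic height function with $x+y\geq 0$. The known orderings by Lusztig $a$-values come from the boundary case $x+y=0$. The case $x+y>0$ gives new basic sets, already for the symmetric groups. For non-generic heights it gives an extension of James's regularisation theorem.
\end{abstract}

\section{Introduction}

Let $k$ be a field, let $v\in k$ be a root of unity of order $e\geq 2$, and let $(s_1,\dots,s_l)\in\ZZ^l$. The Ariki--Koike algebra $\cH_n$ of \cite{AK} has generators $T_0,\dots,T_{n-1}$, subject to the braid relations of type $B_n$ and to
$$(T_0-v^{s_1})\cdots(T_0-v^{s_l})=0,\qquad (T_r-v)(T_r+1)=0\quad(r\geq 1).$$
We also allow the degenerate version of this algebra, where $v=1$ and $e$ is the characteristic of $k$ (see \S\ref{alg}). For $l=1$ this is the group algebra $k\mathfrak S_n$. Each $l$-partition $\la$ of rank $n$ has a Specht module $S^\la$, and we write $d_{\la,D}$ for the multiplicity in $S^\la$ of a simple module $D$.

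Jacon \cite{Ja} proved that, for $k=\mathbb C$, each column of the matrix $(d_{\la,D})$ has a unique nonzero entry of minimal Lusztig $a$-value. This entry is $1$, and the rows singled out in this way are indexed bijectively by the Uglov $l$-partitions. They form a \emph{canonical basic set}. The result was extended to finer orders and to more general $a$-functions in \cite{GJ,CJ,CGG}, and Gerber \cite{Ge} determined which generalised $a$-functions yield a canonical basic set. Bowman \cite{Bo}, building on work of Webster \cite{We}, proved the unitriangularity over an arbitrary field.

In all of these works the nodes $(a,b,c)$ are compared by means of shifted contents $m_c+b-a$, which are constant along diagonals. In level one this produces only the $e$-regular partitions and, after conjugation, the $e$-restricted ones. Our purpose is to remove this restriction. Following Sam and Tingley \cite{ST}, we take $\xi=(x,y;m_1,\dots,m_l)\in\RR^{l+2}$ and define the \emph{height} of the node in row $a$, column $b$ and component $c$ by
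$$h(a,b,c)=m_c+x(b-1)+y(a-1).$$
The residue of this node is $s_c+b-a$ modulo $e$. For $l$-partitions $\la$ and $\mu$ of rank $n$, we write $\mu\preceq\la$ if there is a bijection from the nodes of $\mu$ to those of $\la$ which preserves residues and weakly increases heights. We write $\mu\sim\la$ if there is one which preserves both residues and heights. We call $\xi$ \emph{generic} if any two nodes with the same residue and the same height lie on the same diagonal of the same component. In that case $\sim$ is equality, and ordering nodes by height defines a crystal graph $\cB_\xi$ of $l$-partitions (see \S\ref{heights}).

\begin{main}
Assume that $x+y>0$, or that $x+y=0$ and $\xi$ is generic. For each simple $\cH_n$-module $D$ there is an $l$-partition $\la_D$, unique up to $\sim$, such that:
\begin{itemize}
\item $d_{\mu,D}=1$ for every $\mu\sim\la_D$;
\item $d_{\mu,D}=0$ unless $\mu\preceq\la_D$.
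\end{itemize}
If $\la_D\sim\la_{D'}$ then $D\simeq D'$. If $\xi$ is generic, the map $D\mapsto\la_D$ is an isomorphism from the crystal of simple modules onto $\cB_\xi$.
\end{main}

Thus every generic $\xi$ with $x+y\geq0$ gives a canonical basic set for the function $a_\xi(\la)=-\sum_{\gamma\in\la}h(\gamma)$, and this set depends on $(k,v)$ only through $e$. The case $(x,y)=(1,-1)$ contains the main theorem of \cite{Ja} (Corollary \ref{lusztig}) and the unitriangularity statement of \cite[Theorem B]{Bo}. The new part is the open half-space $x+y>0$. The hypotheses on $\xi$ cannot be omitted (Remark \ref{sharp}).

Some of the crystals $\cB_\xi$ with $x+y>0$ are known as combinatorial objects. Fayers \cite{F1} constructed them in level one and asked for an algebraic explanation. Sam and Tingley \cite{ST} obtained them, for $x,y>0$ and $|m_c-m_{c'}|<x+y$, from torus actions on quiver varieties, and their picture suggested the statement above. We show that each of Fayers's uncountably many models is a unitriangular basic set for the Hecke algebra of type $A$, and for $k\mathfrak S_n$ when $e$ is the characteristic (Corollary \ref{fayers}).

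For $l=1$ and $(x,y)=(e-1,1)$, the classes for $\sim$ are the regularisation classes of James, and the multiplicity one statement is then due to him \cite{Jam}. The classes for other slopes in level one were studied combinatorially by Millan Berdasco \cite{MB} and Fayers \cite{F2}. A paper on decomposition numbers of Iwahori--Hecke algebras is announced in \cite{MB}. We have not seen it, and it may overlap with the case $l=1$ of Corollary \ref{reg}.

Our proof uses neither Ariki's categorification theorem nor the canonical basis of the Fock space. Section 2 recalls the modular branching rules and fixes the combinatorics. In Section 3 we estimate the pole of an intertwining operator in two ways. This gives a family of inequalities, independent of $\xi$, which hold for all $\mu$ with $d_{\mu,D}\neq0$. In Section 4 we show that the strongest of these inequalities give $\mu\preceq\la_D$. The Main Theorem is obtained there as Theorems \ref{generic} and \ref{nongeneric}.

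\section{Decomposition numbers and crystal graphs}

\subsection{Affine Hecke algebras and Specht modules}\label{alg}

We use the presentation of \cite{HM}, which treats $v=1$ and $v\neq1$ together. Let $v$ be a unit of a commutative ring. For $a\in\ZZ$, let $[a]$ be the value at $v$ of the Laurent polynomial $(q^a-1)/(q-1)$. The affine Hecke algebra $\cA_n$ is generated by the Hecke algebra of $\mathfrak S_n$, with generators $T_1,\dots,T_{n-1}$, and by commuting elements $X_1,\dots,X_n$, subject to
$$vX_{r+1}=T_rX_rT_r+T_r,\qquad T_rX_a=X_aT_r\quad(a\neq r,r+1).$$
Symmetric polynomials in the $X_r$ are central.

Fix a field $k$ and $v\in k^\times$ such that $[e]=0$ for some $e>0$. Take $e$ minimal and put $I=\ZZ/e\ZZ$. Then $\cH_n$ is the quotient of $\cA_n$ by the relation $\prod_c(X_1-[s_c])=0$. For $v\neq1$ one recovers the presentation of the introduction by setting $T_0=1+(v-1)X_1$. The algebra $\cH_n$ is cellular, hence split, so we may assume that $k$ is algebraically closed.

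A finite-dimensional $\cA_n$-module is \emph{integral} if all eigenvalues of the $X_r$ have the form $[a]$. Its character is the multiset of joint eigenvalues of $(X_1,\dots,X_n)$. The character determines the composition factors \cite{Gr}, \cite[Theorem 5.3.1]{Kl}.

A \emph{cell} is an element $(a,b)$ of $\ZZ_{>0}^2$. A \emph{node} is a triple $(a,b,c)$ where $(a,b)$ is a cell and $1\leq c\leq l$. An \emph{$i$-node} is a node of residue $i$. We identify partitions with sets of cells and $l$-partitions with sets of nodes. The character of $S^\la$ has one term $([i_1],\dots,[i_n])$ for each standard tableau of shape $\la$, where $i_r$ is the residue of the node containing $r$.

For an $\cH_n$-module $N$, let $E_iN$ be the generalised $[i]$-eigenspace of $X_n$. This is an $\cH_{n-1}$-module. In the Grothendieck group we have
\begin{equation}\label{branch}
E_i[S^\la]=\sum_\rho\,[S^{\la-\rho}],
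\end{equation}
where $\rho$ runs over the removable $i$-nodes of $\la$.

\subsection{Modular branching rules}

Put $\ell_i=\#\{c\mid s_c\equiv i\}$ and $C_{ij}=2\delta_{i,j}-\delta_{i,j+1}-\delta_{i,j-1}$ for $i,j\in I$. The following results are due to Grojnowski, Vazirani and Kleshchev. See \cite{Gr}, \cite[Chapters 5 and 8]{Kl} and also \cite[\S5, \S7]{CR}.

\begin{thm}\label{br}
Let $D$ be a simple $\cH_n$-module and let $i\in I$.
\begin{enumerate}
\item The socle $\te_iD$ of $E_iD$ is simple or zero. When it is nonzero it determines $D$. We denote the inverse operation by $\tf_i$, and we put $\eps_i(D)=\max\{r\mid\te_i^rD\neq0\}$ and $\varphi_i(D)=\max\{r\mid\tf_i^rD\neq0\}$.
\item For $r=\eps_i(D)$ we have $[E_i^rD]=r!\,[\te_i^rD]$ and $E_i^{r+1}D=0$.
\item The element $(X_n-[i])^{\eps_i(D)}$ annihilates $E_iD$.
\item If $([i_1],\dots,[i_n])$ occurs in the character of $D$, then $\varphi_i(D)-\eps_i(D)=\ell_i-\sum_rC_{i,i_r}$.
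\end{enumerate}
\end{thm}

A \emph{path} is a sequence $D_0,\dots,D_n$, where $D_r$ is a simple $\cH_r$-module and $D_r=\tf_{i_r}D_{r-1}$ for some $i_r\in I$. Every simple module is the last term of a path.

\subsection{Heights and crystals}\label{heights}

Fix $\xi$. For $P=(i,t)\in I\times\RR$ and a cell $(a,b)$, put
$$\ell(P)=\#\{c\mid s_c\equiv i,\ m_c\leq t\},\qquad P_{ab}=\bigl(i-b+a,\ t-x(b-1)-y(a-1)\bigr).$$
Thus $\ell(P_{ab})$ is the number of $c$ such that $(a,b,c)$ is an $i$-node of height at most $t$. For an $l$-partition $\la$, put
\begin{align*}
u_\la(i,t)&=\#\{\text{$i$-nodes $\gamma$ of $\la$ with }h(\gamma)\leq t\},\\
\sigma_\la(i,t)&=\#\{\text{addable $i$-nodes $\alpha$ with }h(\alpha)\leq t\}\\
&\qquad-\#\{\text{removable $i$-nodes $\rho$ with }h(\rho)+x+y\leq t\}.
\end{align*}
If $\la$ and $\mu$ have the same rank, then $\mu\preceq\la$ is equivalent to $u_\mu\geq u_\la$, and $\mu\sim\la$ is equivalent to $u_\mu=u_\la$. The function $\sigma_\la$ encodes the Nakajima monomial of $\la$; compare \cite{ST}.

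\begin{lem}\label{mesh}
We have $\sigma_\la(P)=\ell(P)+u_\la(P_{12})+u_\la(P_{21})-u_\la(P)-u_\la(P_{22})$.
\end{lem}

\begin{proof}
Let $\chi$ be the indicator function of $\la$, extended by zero when $a=0$ or $b=0$. The number
$$\delta_{(a,b),(1,1)}+\chi(a,b-1,c)+\chi(a-1,b,c)-\chi(a,b,c)-\chi(a-1,b-1,c)$$
is $1$ if $(a,b,c)$ is addable, $-1$ if $(a-1,b-1,c)$ is removable, and $0$ otherwise. Sum it over all $i$-nodes $(a,b,c)$ of height at most $t$.
\end{proof}

Taking $t$ large and using Theorem \ref{br}(4), we see that $d_{\la,D}\neq0$ implies
\begin{equation}\label{weight}
\varphi_i(D)-\eps_i(D)=\#\{\text{addable $i$-nodes of }\la\}-\#\{\text{removable $i$-nodes of }\la\}.
\end{equation}

Now assume that $\xi$ is generic. Then $u_\la$ determines the number of nodes of $\la$ on each diagonal of each component, so it determines $\la$. The addable and removable $i$-nodes of $\la$ have distinct heights. List them by increasing height as a word in the letters $A$ and $R$, and cancel factors $RA$ as long as possible. What remains is a word $A^{\varphi_i(\la)}R^{\eps_i(\la)}$. Its last $A$ is the \emph{good addable} $i$-node and its first $R$ is the \emph{good removable} $i$-node. Adding the former gives $\tf_i\la$, and removing the latter gives $\te_i\la$. These two operations are mutually inverse and do not change the cancelled pairs. We denote by $\cB_\xi$ the set of $l$-partitions obtained from the empty one by applying operators $\tf_i$.

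\section{Poles of intertwining operators}

The parameter $\xi$ plays no role in this section.

\subsection{Definition and first properties}

In this subsection the ground field $K$ and the parameter $v\in K^\times$ are arbitrary. For an $\cA_m$-module $M$ and an $\cA_n$-module $N$, let $M\circ N$ be the induced $\cA_{m+n}$-module. It is the direct sum of the spaces $T_w(M\otimes N)$, where $w$ runs over the minimal coset representatives of $\mathfrak S_{m+n}/(\mathfrak S_m\times\mathfrak S_n)$. We use $\circ$ for induced maps too, and we denote composition by juxtaposition.

We recall the standard intertwining operators; see for instance \cite{Ro} and \cite[\S3.8]{Kl}. The elements
$$\Phi_r=T_r-\frac{1+(v-1)X_{r+1}}{X_{r+1}-X_r}$$
of the localised algebra satisfy the braid relations, and commuting past $\Phi_r$ exchanges $X_r$ and $X_{r+1}$. Moreover $\Phi_r^2=Q(X_r,X_{r+1})$, where
$$Q(X,X')=-\frac{(vX+1-X')(vX'+1-X)}{(X-X')^2}.$$
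Let $w_0$ be the longest of the coset representatives for $N\circ M$, and let $\Delta=\prod_{a\leq n<b}(X_b-X_a)$. Then $\Phi_{w_0}\Delta\in\cA_{m+n}$. If no eigenvalue of an $X_r$ on $M$ is an eigenvalue of an $X_{r'}$ on $N$, then $\Delta$ is invertible on $N\otimes M$. In this case there is a homomorphism
$$J_{M,N}:M\circ N\to N\circ M,\qquad f\otimes g\mapsto\Phi_{w_0}(g\otimes f).$$
The component of $J_{M,N}(f\otimes g)$ indexed by $w_0$ is $T_{w_0}(g\otimes f)$. Furthermore:
\begin{itemize}
\item[(J1)] $J_{M,N}$ is natural in $M$ and $N$;
\item[(J2)] $J_{M\circ M',N}=(J_{M,N}\circ1)(1\circ J_{M',N})$ and $J_{M,N\circ N'}=(1\circ J_{M,N'})(J_{M,N}\circ1)$;
\item[(J3)] $J_{N,M}J_{M,N}$ acts on $M\otimes N$ as $\prod_{a\leq m<b}Q(X_a,X_b)$.
\end{itemize}
Let $L(\zeta)$ be the one-dimensional $\cA_1$-module on which $X_1$ acts as $\zeta$.

\begin{lem}\label{onedim}
Let $\zeta$ be different from all eigenvalues of the $X_r$ on $M$, and let $F$ be a polynomial with $F(\zeta)\neq0$.
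\begin{enumerate}
\item If $F(X_m)M=0$, then $J_{M,L(\zeta)}(f\otimes1)=F(\zeta)^{-1}F(X_{m+1})T_{w_0}(1\otimes f)$.
\item If $F(X_1)M=0$, then $J_{L(\zeta),M}(1\otimes f)=F(\zeta)^{-1}F(X_1)T_{w_0}(f\otimes1)$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), the element $X_{m+1}$ acts on $J_{M,L(\zeta)}(f\otimes1)$ as $\zeta$. Every coset representative $w\neq w_0$ lies in $\mathfrak S_m$, so $F(X_{m+1})$ commutes with $T_w$ and annihilates $T_w(L(\zeta)\otimes M)$. The formula follows by applying $F(X_{m+1})$. The proof of (2) is the same, since there the representatives $w\neq w_0$ fix $1$.
\end{proof}

Let $z$ be an indeterminate. For an integral module $M$, let $M_z$ be the module $K[z]\otimes M$ twisted by
$$T_r\mapsto T_r,\qquad X_r\mapsto X_r+z\bigl(1+(v-1)X_r\bigr).$$
Twisting commutes with $\circ$. It replaces the eigenvalue $[a]$ by $[a]+v^az$, and we have
\begin{equation}\label{diff}
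[a]+v^az-[b]=v^a\bigl(z-[b-a]\bigr).
\end{equation}
We regard products of twisted and untwisted integral modules as free $K[z]$-modules. The \emph{pole order} of a map between them, defined over $K(z)$, is the largest order of a pole at $z=0$ among its matrix entries. A zero counts as a pole of negative order. Pole orders are subadditive under composition. The pole order of a homomorphism from an induced module can be read off from its restriction to the inducing module.

For nonzero integral modules $M$ and $N$, let $p(M,N)$ be the pole order of $J_{M_z,N}$. The component indexed by $w_0$ shows that $p(M,N)\geq0$. This number is the Hecke algebra counterpart of the invariant $\widetilde\Lambda$ of Kang, Kashiwara, Kim and Oh \cite{KKKO}, for which the first two properties below are well known.

\begin{lem}\label{basic}
\begin{enumerate}
\item If $M'$ and $N'$ are nonzero subquotients of $M$ and $N$, then $p(M',N')\leq p(M,N)$.
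\item $p(M\circ M',N)\leq p(M,N)+p(M',N)$ and $p(M,N\circ N')\leq p(M,N)+p(M,N')$.
\item If $\Res N$ is the restriction of $N$ to $\cA_{n-1}$, then $p(M,\Res N)\leq p(M,N)$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (1) and (2) follow from (J1) and (J2). For (3), we may assume $m>0$. Write $w_0=w_1w_2$, where $T_{w_2}=T_{m+n-1}\cdots T_{n+1}T_n$ and $w_1\in\mathfrak S_{m+n-1}$ is the longest representative for $(\Res N)\circ M$. The Mackey filtration gives an $\cA_{m+n-1}$-homomorphism
$$\mathrm{pr}:\Res(N\circ M_z)\to(\Res N)\circ M_z,$$
defined over $K[z]$, which kills $\cA_{m+n-1}(N\otimes M_z)$ and sends $T_{w_2}(g\otimes f)$ to $g\otimes f$. Every proper subword of $w_2$ lies in $\mathfrak S_{m+n-1}(\mathfrak S_n\times\mathfrak S_m)$. Hence $\mathrm{pr}$ also sends $\Phi_{w_2}(g\otimes f)$ to $g\otimes f$. Since $\Phi_{w_0}=\Phi_{w_1}\Phi_{w_2}$, we get
$$\mathrm{pr}\bigl(J_{M_z,N}(f\otimes g)\bigr)=J_{M_z,\Res N}(f\otimes g),$$
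which proves (3).
\end{proof}

\subsection{Two estimates}

We return to the field $k$ and the parameter $v$ of \S\ref{alg}. The first estimate is a lower bound in terms of the crystal.

\begin{lem}\label{lower}
Let $D$ be a simple $\cH_n$-module, let $M$ be an integral $\cA_m$-module and let $j\in I$. Assume that the $\cA_{m-1}$-module $M'=\{f\in M\mid X_mf=[j]f\}$ is nonzero. Then
$$p(M,D)\geq p(M',D)+\ell_j-\varphi_j(D).$$
\end{lem}

\begin{proof}
If $n=0$, both pole orders are zero and $\varphi_j(D)=\ell_j$. Assume $n>0$. Put $L=L([j])$, and let $\iota:M'\circ L\to M$ be induced by the inclusion of $M'$.

Apply Lemma \ref{onedim}(1) to the minimal polynomial of $X_n$ on $D$. By Theorem \ref{br}(3), the map $J_{D,L_z}$ has pole order at most $\eps_j(D)$. By (J3), the map $J_{L_z,D}J_{D,L_z}$ is given by $\prod_{r\leq n}Q(X_r,[j]+v^jz)$. This expression is symmetric in $X_1,\dots,X_n$, so it acts as a scalar $\psi(z)$. By \eqref{diff} and the identity $v[a]+1=[a+1]$, the function $Q([i],[j]+v^jz)$ has a pole of order exactly $C_{ji}$. By Theorem \ref{br}(4), $\psi(z)$ therefore has a pole of order $\ell_j+\eps_j(D)-\varphi_j(D)$.

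Properties (J1) and (J2) give the following equality of maps from $M'_z\circ D\circ L_z$ to $D\circ M_z$:
$$J_{M_z,D}\,(\iota\circ1)\,(1\circ J_{D,L_z})=\psi(z)\,(1\circ\iota)\,(J_{M'_z,D}\circ1).$$
The left side has pole order at most $p(M,D)+\eps_j(D)$. The coset representatives for $D\circ M'$ are among those for $D\circ M$. Hence $1\circ\iota$ maps $(D\circ M'_z)\otimes L_z$ isomorphically onto a $k[z]$-direct summand of $D\circ M_z$. So the right side has pole order at least $p(M',D)+\ell_j+\eps_j(D)-\varphi_j(D)$.
\end{proof}

The second estimate is an upper bound in terms of Specht modules.

\begin{lem}\label{upper}
Let $\kappa$ be a partition of $m>0$ and let $i\in\ZZ$. There is an integral $\cA_m$-module $M$ over $k$ with the following properties.
\begin{enumerate}
\item Let $(a_1,b_1),\dots,(a_m,b_m)$ be the cells of $\kappa$, listed in the order of any standard tableau. Then $M$ has a nonzero vector on which $X_{m+1-r}$ acts as $[i-b_r+a_r]$ for all $r$.
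\item If $d_{\mu,D}\neq0$, then $p(M,D)$ is at most the number of $i$-nodes $(a,b,c)$ of $\mu$ with $(a,b)\in\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
We first work over $K=k(q)$, with the indeterminate $q$ as parameter. The elements $[a]\in K$ are then pairwise distinct. A skew shape, with its contents shifted by any integer, has a simple seminormal module \cite{Ra}. This module has a basis indexed by the standard tableaux of the shape. On the basis vector of a tableau, $X_r$ acts as $[d]$, where $d$ is the content of the cell containing $r$.

Fix $c$ with $\mu^{(c)}\neq\emptyset$. We use two such modules. The module $S_c$ has shape $\mu^{(c)}$, and the cell $(a,b)$ has content $s_c+b-a$. For $d\in\ZZ$, the shape of the module $M(d)$ is $\kappa$ rotated by a half-turn, and the image of the cell $(a,b)$ of $\kappa$ has content $d-b+a$. Thus $X_1$ acts on $S_c$ as $[s_c]$, and $X_m$ acts on $M(d)$ as $[d]$. Lemma \ref{onedim}, with $F$ of degree one, gives
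$$p\bigl(M(d),L([r])\bigr)\leq\delta_{d,r},\qquad p\bigl(L([r]),S_c\bigr)\leq\delta_{r,s_c}.$$
Each of $S_c$ and $M(d)$ is simple and contains a joint eigenvector. It is therefore a quotient of a product of modules $L([r])$, where $r$ runs over the contents of its cells. By Lemma \ref{basic}, $p(M(d),S_c)$ is at most the number of cells of $\mu^{(c)}$ on the diagonal $b-a=d-s_c$. It is also at most the number of cells of $\kappa$ on this diagonal. The smaller of these two numbers is the number $n_d$ of cells of $\mu^{(c)}\cap\kappa$ on the diagonal, so
$$p(M(d),S_c)\leq n_d.$$

Let $\cO$ be the localisation of $k[q]$ at $q=v$. Choose $\cO$-lattices in $M(i)$ and $S_c$ which are stable under the affine Hecke algebras, the first independently of $\mu$ and $c$. Let $M$ and $\overline S_c$ be their reductions to $k$. A suitable multiple of each seminormal basis vector has nonzero image in $M$. This proves (1).

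By \eqref{diff}, the determinant of $\Delta$ on $S_c\otimes M(i)_z$ is a unit of $\cO$ times a product of factors $z-[r]$ with $r\in\ZZ$. So, in bases of the lattices, the entries of $J_{M(i)_z,S_c}$ are elements of $\cO[z]$ divided by products of such factors. They reduce to the entries of $J_{M_z,\overline S_c}$. The substitution $z=[r]+q^rz'$ turns $M(i)_z$ into $M(i+r)_{z'}$, so the poles at $z=[r]$ have order at most $n_{i+r}$. After multiplication by $\prod_r(z-[r])^{n_{i+r}}$, the entries therefore lie in $K[z]$. They lie in $\cO[z]$ because their denominators are monic. The image of $[r]$ in $k$ is zero exactly when $e$ divides $r$. Hence
$$p(M,\overline S_c)\leq\sum_{d\equiv i\ (\mathrm{mod}\ e)}n_d.$$
The right side is the number of $i$-nodes of $\mu$ in component $c$ whose cell lies in $\kappa$.

Finally, the product of the modules $\overline S_c$ has the same character as $S^\mu$, so $D$ is a subquotient of it. Part (2) now follows from Lemma \ref{basic}.
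\end{proof}

Comparing the two estimates gives the result on which the rest of the paper is based.

\begin{prop}\label{key}
Let $D_0,\dots,D_n$ be a path and assume that $d_{\mu,D_n}\neq0$. Let $i\in I$, let $\kappa$ be a partition, and let $\pi:\kappa\to\{0,\dots,n\}$ be weakly decreasing along rows and columns. Then
$$\#\{\text{$i$-nodes }(a,b,c)\notin\mu\text{ with }(a,b)\in\kappa\}\leq\sum_{(a,b)\in\kappa}\varphi_{i-b+a}\bigl(D_{\pi(a,b)}\bigr).$$
\end{prop}

\begin{proof}
We may assume $\kappa\neq\emptyset$. List its cells $(a_1,b_1),\dots,(a_m,b_m)$ by decreasing value of $\pi$, breaking ties lexicographically. This is the order of a standard tableau. Put $j_r=i-b_r+a_r$ and $\pi_r=\pi(a_r,b_r)$.

Let $M_0=M$ be the module of Lemma \ref{upper}, and let $M_r$ be the $[j_r]$-eigenspace of $X_{m+1-r}$ on $M_{r-1}$. These spaces are nonzero by Lemma \ref{upper}(1). Lemma \ref{lower} gives
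$$p(M_{r-1},D_{\pi_r})\geq p(M_r,D_{\pi_r})+\ell_{j_r}-\varphi_{j_r}(D_{\pi_r}).$$
By Lemma \ref{basic}(1) and (3), the number $p(M_r,D_a)$ weakly increases with $a$. Since $n\geq\pi_1\geq\dots\geq\pi_m$, we obtain
$$p(M,D_n)\geq\sum_r\bigl(\ell_{j_r}-\varphi_{j_r}(D_{\pi_r})\bigr).$$
The sum $\sum_r\ell_{j_r}$ counts all $i$-nodes $(a,b,c)$ with $(a,b)\in\kappa$. We conclude by Lemma \ref{upper}(2).
\end{proof}

\section{Unitriangularity for an arbitrary slope}

\subsection{A maximisation problem}

Fix $\xi$ and a path $D_0,\dots,D_n$. An \emph{array} is a map
$$\pi:\ZZ_{>0}^2\to\{-1,0,1,\dots,n,\infty\}$$
which is weakly decreasing along rows and columns and takes a value in $\{0,\dots,n\}$ at only finitely many cells. For $P=(i,t)$, its weight is
$$\wt_P(\pi)=\sum_{0\leq\pi(a,b)\leq n}\Bigl(\ell(P_{ab})-\varphi_{i-b+a}\bigl(D_{\pi(a,b)}\bigr)\Bigr).$$
We define
\begin{align*}
G(P)&=\sup\bigl\{\wt_P(\pi)\mid\pi^{-1}(\infty)=\emptyset\bigr\},\\
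G^+(P)&=\ell(P)+\sup\bigl\{\wt_P(\pi)\mid\pi^{-1}(\infty)=\{(1,1)\}\bigr\}.
\end{align*}
These numbers are similar in spirit to the Berenstein--Zelevinsky data of \cite{NSS}. We study them through the pointwise maximum $\pi\vee\pi'$ and minimum $\pi\wedge\pi'$ of two arrays, an idea akin to the cell transfer of \cite{LP}.

\begin{lem}\label{G}
Both suprema are finite and attained. Put $g=G^+-G$.
\begin{enumerate}
\item If $d_{\mu,D_n}\neq0$, then $0\leq G\leq u_\mu$.
\item $g(i,t)\leq\varphi_i(D_n)$.
\item $g(i,t)$ weakly increases with $t$.
\item If $G=u_\la$ for an $l$-partition $\la$, then $g\geq\sigma_\la$.
\item Assume that $D_{n+1}=\tf_iD_n$ is nonzero, and let $G'$ be the function attached to the path $D_0,\dots,D_{n+1}$. Then $G'\geq G$, and
$$G'(i,t)\geq G(i,t)+1+g(i,t)-\varphi_i(D_n).$$
\end{enumerate}
\end{lem}

\begin{proof}
(1) The constant array $-1$ has weight zero. Let $\pi$ be an array without the value $\infty$, and let $\kappa$ be the partition on which $\pi\geq0$. The sum $\sum_{(a,b)\in\kappa}\ell(P_{ab})$ counts the $i$-nodes of height at most $t$ whose cell lies in $\kappa$. At most $u_\mu(P)$ of these belong to $\mu$, and Proposition \ref{key} bounds the number of the others. Hence $\wt_P(\pi)\leq u_\mu(P)$. Every simple module occurs in some Specht module, so $G$ is finite.

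(2) In an array which competes for $G^+(P)$, replace $\infty$ by $n$. This gives $G^+(P)-\varphi_i(D_n)\leq G(P)$. In particular $G^+$ is finite. Both suprema are attained because weights are integers.

(3) Let $P=(i,t)$ and $P'=(i,t')$ with $t'\leq t$. Let $\pi$ attain $G(P)$ and let $\pi'$ attain $G^+(P')$. We claim that
$$\ell(P)+\wt_P(\pi\vee\pi')+\wt_{P'}(\pi\wedge\pi')\geq\ell(P')+\wt_{P'}(\pi')+\wt_P(\pi).$$
Compare the two sides cell by cell, assigning the first term of each side to the cell $(1,1)$. The terms involving $\varphi$ are the same on both sides. So are the terms involving $\ell$, except at cells where $\pi(a,b)=-1<\pi'(a,b)$. Such a cell contributes $\ell(P_{ab})$ on the left and $\ell(P'_{ab})\leq\ell(P_{ab})$ on the right. This proves the claim. It follows that $G^+(P)+G(P')\geq G^+(P')+G(P)$.

(4) Consider the arrays for which $\pi^{-1}(\infty)$ is the first row, the first column, or the union of the two. By translation, the maximal values of $\wt_P$ on these three families are $G(P_{21})$, $G(P_{12})$ and $G(P_{22})$. Let $\pi$ and $\pi'$ attain the first two maxima. Then $\pi\vee\pi'$ belongs to the third family, and $\pi\wedge\pi'$ is infinite exactly at $(1,1)$. Moreover
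$$\wt_P(\pi\vee\pi')+\wt_P(\pi\wedge\pi')=\wt_P(\pi)+\wt_P(\pi').$$
Hence $G(P_{22})+G^+(P)-\ell(P)\geq G(P_{21})+G(P_{12})$. Now apply Lemma \ref{mesh}.

(5) An array for the shorter path is an array for the longer one, so $G'\geq G$. Replacing $\infty$ by $n+1$ gives $G'(i,t)\geq G^+(i,t)-\varphi_i(D_{n+1})$. Finally, $\varphi_i(D_{n+1})=\varphi_i(D_n)-1$.
\end{proof}

\subsection{Matchings}

Fix $i\in I$. Adding or removing an $i$-node does not affect whether any other $i$-node is addable or removable. A \emph{matching} of an $l$-partition $\la$ is a set $\cM$ of disjoint pairs $(\rho,\alpha)$, where $\rho$ is a removable $i$-node, $\alpha$ is an addable $i$-node and $h(\rho)<h(\alpha)$. For $Z\subseteq\cM$, let $\la^Z$ be obtained from $\la$ by removing $\rho$ and adding $\alpha$ for each $(\rho,\alpha)\in Z$. In the Grothendieck group, put
$$\langle\la,\cM\rangle=\sum_{Z\subseteq\cM}(-1)^{|Z|}\,[S^{\la^Z}].$$
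These elements are modelled on the vectors attached to cup diagrams in tensor powers of the natural $\mathfrak{sl}_2$-module \cite{FK}. Write $(\langle\la,\cM\rangle:D)$ for the coefficient of a simple module $D$.

\begin{lem}\label{match}
Let $r$ be the number of removable $i$-nodes of $\la$ which do not occur in $\cM$.
\begin{enumerate}
\item If $d_{\mu,D}\neq0$ implies $\mu\preceq\la$, then $(\langle\la,\cM\rangle:D)=d_{\la,D}$.
\item If $(\langle\la,\cM\rangle:D)\neq0$, then $\eps_i(D)\leq r$.
\item If $\eps_i(D)=r$ and $\rho$ is one of these $r$ nodes, then
$$(\langle\la,\cM\rangle:D)=(\langle\la-\rho,\cM\rangle:\te_iD).$$
\end{enumerate}
\end{lem}

\begin{proof}
For $Z\neq\emptyset$, the sum of the heights of the nodes is larger for $\la^Z$ than for $\la$. Hence $\la^Z\not\preceq\la$, which gives (1).

Apply \eqref{branch} to $\langle\la,\cM\rangle$. The terms obtained by removing a matched node cancel in pairs. Thus $E_i\langle\la,\cM\rangle=\sum_\rho\langle\la-\rho,\cM\rangle$, where $\rho$ runs over the unmatched removable $i$-nodes. Let $\la^0$ be obtained from $\la$ by removing all of them. Then
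$$E_i^r\langle\la,\cM\rangle=r!\,\langle\la^0,\cM\rangle,\qquad E_i^{r+1}\langle\la,\cM\rangle=0.$$
Let $r'$ be the largest value of $\eps_i$ on the simple modules occurring in $\langle\la,\cM\rangle$. By Theorem \ref{br}(1) and (2), we have $E_i^{r'}\langle\la,\cM\rangle\neq0$. So $r'\leq r$, which is (2). The same two statements now show that both sides of (3) equal $(\langle\la^0,\cM\rangle:\te_i^rD)$.
\end{proof}

\subsection{Proof of the Main Theorem}

The uniqueness of $\la_D$ up to $\sim$ is clear, because two candidates $\la$ and $\la'$ satisfy $\la\preceq\la'\preceq\la$. We begin with the generic case.

\begin{thm}\label{generic}
Assume that $\xi$ is generic and that $x+y\geq0$. For each simple module $D$ there is an $l$-partition $\la_D$ such that $d_{\la_D,D}=1$, and $d_{\mu,D}=0$ unless $\mu\preceq\la_D$. The map $D\mapsto\la_D$ is a bijection onto $\cB_\xi$ which commutes with all $\te_i$ and $\tf_i$. Moreover
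\begin{equation}\label{bound}
\sigma_{\la_D}(i,t)\leq\varphi_i(D)\qquad\text{for all }(i,t).
\end{equation}
\end{thm}

\begin{proof}
We prove the following assertion by induction on $n$.
\begin{itemize}
\item[$(*)$] For every path $D_0,\dots,D_n$, there is an $l$-partition $\la$ of rank $n$ such that $G=u_\la$ and $d_{\la,D_n}=1$.
\end{itemize}
For $n=0$ this follows from Lemma \ref{G}(1). Assume that it holds for a given path, put $D=D_n$, and let $i\in I$. By Lemma \ref{G}(1), $d_{\mu,D}\neq0$ implies $\mu\preceq\la$. By Lemma \ref{G}(2)--(4), we have
\begin{equation}\label{sandwich}
\sigma_\la(i,t')\leq g(i,t)\leq\varphi_i(D)\qquad\text{whenever }t'\leq t.
\end{equation}

We first show that $\varphi_i(\la)=\varphi_i(D)$ and $\eps_i(\la)=\eps_i(D)$. Suppose that $\la$ has a good addable $i$-node $\alpha$. Among the $i$-nodes of height at most $h(\alpha)$, the addable ones outnumber the removable ones by $\varphi_i(\la)$. Since $x+y\geq0$, it follows that
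\begin{equation}\label{good}
\sigma_\la(i,h(\alpha))\geq\varphi_i(\la).
\end{equation}
So $\varphi_i(\la)\leq\varphi_i(D)$ by \eqref{sandwich}. This inequality is trivial if there is no good addable $i$-node.

Let $\cM$ be the matching formed by the cancelled pairs $RA$. Lemma \ref{match}(1) gives $(\langle\la,\cM\rangle:D)=1$, so $\eps_i(D)\leq\eps_i(\la)$ by Lemma \ref{match}(2). By \eqref{weight} we have $\varphi_i(D)-\eps_i(D)=\varphi_i(\la)-\eps_i(\la)$. Hence both inequalities are equalities.

Now assume that $D'=\tf_iD$ is nonzero. Then $\alpha$ exists, and we put $\la'=\la+\alpha=\tf_i\la$. By \eqref{sandwich} and \eqref{good}, we have $g(i,t)=\varphi_i(D)$ for all $t\geq h(\alpha)$. Lemma \ref{G}(5) then gives $G'\geq u_{\la'}$. By Lemma \ref{G}(1), $d_{\mu,D'}\neq0$ implies $\mu\preceq\la'$.

The set $\cM$ is also a matching of $\la'$. It leaves $\eps_i(\la)+1=\eps_i(D')$ removable $i$-nodes unmatched, and $\alpha$ is one of them. By Lemma \ref{match}(1) and (3),
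$$d_{\la',D'}=(\langle\la',\cM\rangle:D')=(\langle\la,\cM\rangle:D)=1.$$
Lemma \ref{G}(1) now gives $G'\leq u_{\la'}$. This proves $(*)$ for the extended path.

The $l$-partition $\la$ in $(*)$ is the greatest element of $\{\mu\mid d_{\mu,D_n}\neq0\}$, so it depends only on $D_n$. We call it $\la_{D_n}$. We have shown that $D\mapsto\la_D$ preserves $\eps_i$ and $\varphi_i$ and commutes with $\tf_i$. Hence it commutes with $\te_i$ and has image $\cB_\xi$.

Suppose that $\la_D=\la_{D'}$ has positive rank, and choose $i$ with $\eps_i(D)>0$. Then $\te_iD$ and $\te_iD'$ are nonzero and have the same label. By induction they are isomorphic, so $D\simeq D'$. Finally, \eqref{bound} is contained in \eqref{sandwich}.
\end{proof}

\begin{thm}\label{nongeneric}
Assume that $x+y>0$ and fix $n$. Let $\xi'$ be generic and sufficiently close to $\xi$. For a simple module $D$ of rank at most $n$, let $\la_D$ be its label with respect to $\xi'$. Then, with $\preceq$ and $\sim$ defined by $\xi$:
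\begin{enumerate}
\item $d_{\mu,D}=0$ unless $\mu\preceq\la_D$;
\item $d_{\mu,D}=1$ for all $\mu\sim\la_D$;
\item $\la_D\sim\la_{D'}$ implies $D\simeq D'$.
\end{enumerate}
\end{thm}

\begin{proof}
Generic parameters are dense. We require that $x'+y'>0$, and that every strict inequality between the heights of two nodes with $a,b\leq n+1$ persists for $\xi'$. Note that $h(a,b,c)+x+y=h(a+1,b+1,c)$. Hence, for each $t$, there is $t'$ such that the values $u_\mu(i,t)$ and $\sigma_\mu(i,t)$ for $\xi$ equal the values $u_\mu(i,t')$ and $\sigma_\mu(i,t')$ for $\xi'$, for all $i$ and all $\mu$ of rank at most $n$. This proves (1). It also shows that \eqref{bound} holds for $\xi$. From now on $h$ and $\sigma$ refer to $\xi$.

We prove (2) by induction on the rank, the case of rank zero being trivial. Choose $i$ with $\eps_i(D)>0$, and put $\la=\la_D$ and $\varphi=\varphi_i(D)$. Let $\rho$ be the good removable $i$-node of $\la$ with respect to $\xi'$, so that $\la-\rho=\la_{\te_iD}$. Put $\tau=h(\rho)$ and $\tau^+=\tau+x+y$. Then
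\begin{equation}\label{jump}
\sigma_{\la-\rho}(i,t)-\sigma_\la(i,t)=
\begin{cases}0&\text{if }t<\tau,\\1&\text{if }\tau\leq t<\tau^+,\\2&\text{if }t\geq\tau^+.\end{cases}
\end{equation}
We claim that
\begin{equation}\label{shape}
\sigma_\la(i,t)\leq\varphi\ \text{ for all }t,\qquad
\sigma_\la(i,t)=\varphi\ \text{ for }\tau\leq t<\tau^+,\qquad
\sigma_\la(i,t)<\varphi\ \text{ for }t\geq\tau^+.
\end{equation}
The first statement is \eqref{bound}. The third follows from \eqref{jump} and from \eqref{bound} applied to $\te_iD$. For the second, let $\tau\leq t<\tau^+$. Every addable $i$-node which precedes $\rho$ for $\xi'$ is counted in $\sigma_\la(i,t)$. Every removable $i$-node counted there precedes $\rho$ for $\xi'$. Hence $\sigma_\la(i,t)\geq\varphi$, and \eqref{shape} is proved.

Let $\mu\sim\la$. By Lemma \ref{mesh} we have $\sigma_\mu=\sigma_\la$. Form a word by placing a letter $A$ at position $h(\alpha)$ for each addable $i$-node $\alpha$ of $\mu$, and a letter $R$ at position $h(\gamma)+x+y$ for each removable $i$-node $\gamma$ of $\mu$. At equal positions, put the letters $R$ first. Cancel factors $RA$ as long as possible. Since $x+y>0$, the cancelled pairs form a matching $\cM$ of $\mu$.

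Call the number of letters $A$ minus the number of letters $R$ in a prefix its \emph{excess}. The letters at positions at most $t$ form a prefix of excess $\sigma_\mu(i,t)$. Within a group of letters at the same position, the excess first decreases and then increases. So \eqref{shape} shows that the maximal excess is $\varphi$, and that the longest prefix attaining it consists of the letters at positions less than $\tau^+$. Consequently $\varphi$ letters $A$ remain uncancelled. By \eqref{weight}, $\eps_i(D)$ letters $R$ remain uncancelled. The first of these is at position $\tau^+$, so it corresponds to a removable $i$-node $\rho'$ of $\mu$ of height $\tau$.

Thus $\mu-\rho'\sim\la-\rho=\la_{\te_iD}$. By (1), Lemma \ref{match} and the induction hypothesis,
$$d_{\mu,D}=(\langle\mu,\cM\rangle:D)=(\langle\mu-\rho',\cM\rangle:\te_iD)=d_{\mu-\rho',\te_iD}=1.$$

For (3), assume that $\la_D\sim\la_{D'}$. By (2) we have $d_{\la_D,D'}=d_{\la_{D'},D}=1$. Theorem \ref{generic} for $\xi'$ gives $\la_D=\la_{D'}$, and then $D\simeq D'$.
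\end{proof}

\begin{re}\label{sharp}
The Main Theorem fails in general for $x+y<0$. Take $l=1$, $e=n=3$, and $x,y$ close to $-1$. Both simple modules occur in $S^{(2,1)}$, and $(2,1)$ is the unique partition of $3$ with the largest sum of heights. So both would have the label $(2,1)$.

For $x+y=0$, genericity is needed; compare \cite{Ge}. Take $l=n=2$, $e\geq3$, $(s_1,s_2)=(0,1)$ and $\xi=(1,-1;0,1)$. The bipartitions $((2),\emptyset)$, $((1),(1))$ and $(\emptyset,(1,1))$ are equivalent, and they form a block with two simple modules.
\end{re}

\subsection{Consequences}

We first recover the theorem of \cite{Ja}, over any field. Take $(x,y)=(1,-1)$ and $m_c=s_c-(c-1)e/l+Ne$, where $N$ is an integer such that all $m_c\geq0$. This $\xi$ is generic. It orders the nodes of a given residue by increasing content, with ties broken by decreasing component. So $\cB_\xi$ is the set of Uglov $l$-partitions.

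For a large integer $H$, let $B(\la)$ be the multiset of the numbers $\la^{(c)}_a-a+H+m_c$, where $1\leq a\leq H$ and $1\leq c\leq l$. By \cite[\S4.1]{Ja}, the Lusztig $a$-value is given, up to an additive constant independent of $\la$ of rank $n$, by
$$a(\la)=\sum_{\{\beta,\beta'\}\subseteq B(\la)}\min(\beta,\beta')-\sum_{\beta\in B(\la)}\ \sum_{c=1}^l\ \sum_{1\leq r\leq\beta}\min(r,m_c).$$

\begin{cor}\label{lusztig}
For this $\xi$, the map $D\mapsto\la_D$ is a bijection onto the Uglov $l$-partitions. We have $d_{\la_D,D}=1$, and $a(\mu)>a(\la_D)$ for every other $\mu$ with $d_{\mu,D}\neq0$.
\end{cor}

\begin{proof}
It suffices to show that $\mu\preceq\la$ and $\mu\neq\la$ imply $a(\mu)>a(\la)$. This compatibility is known (see \cite{GJ,CGG}), and we recall the argument.

Adding a node $\gamma$ raises one element of the multiset from $h(\gamma)+H-1$ to $h(\gamma)+H$. For $H$ large, this increases the triple sum by $\sum_cm_c$. So the triple sum depends only on $n$. If $F$ is convex, then $F(t)-F(t-1)$ weakly increases with $t$. Hence $\sum_{B(\mu)}F\leq\sum_{B(\la)}F$, with strict inequality for $F(t)=t^2$. Thus $B(\la)$ strictly majorises $B(\mu)$. The first sum in $a(\la)$ equals $\sum_r(r-1)\beta_r$, where $\beta_1\geq\beta_2\geq\cdots$ are the elements of $B(\la)$. It is therefore strictly smaller for $\la$ than for $\mu$.
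\end{proof}

Next we take $l=1$, $s_1=0$ and $e\geq3$. An \emph{arm sequence} \cite{F1} is a sequence of integers $(A_t)_{t\geq1}$ such that
$$t-1\leq A_t\leq(e-1)t,\qquad A_{t+u}-A_t-A_u\in\{0,1\}.$$
A partition is \emph{$A$-regular} if, for all $t$, it has no hook of length $te$ and arm length $A_t$.

\begin{cor}\label{fayers}
For every arm sequence $A$ and every $n\geq1$, there is an irrational number $\theta$ such that the $A$-regular partitions of $n$ are exactly the labels $\la_D$ for $\xi=(e-\theta,\theta;0)$. In particular, they index a unitriangular basic set for the Hecke algebra of $\mathfrak S_n$ over any field of quantum characteristic $e$.
\end{cor}

\begin{proof}
We have $uA_t\leq A_{tu}<A_{tu}+1\leq t(A_u+1)$ for all $t$ and $u$. So there is an irrational $\theta$ with $A_t=\lfloor t\theta\rfloor$ for all $t\leq n$. The corresponding $\xi$ is generic.

Consider two cells with $(b-a)-(b'-a')=te$, where $1\leq t\leq n$. Then $h(a,b)-h(a',b')=e(b-b'-t\theta)$, which is positive exactly when $b-b'>A_t$. This is the order on nodes used in \cite[\S2]{F1}. So, up to rank $n$, our operators $\tf_i$ agree with those of Fayers. By the main theorem of \cite{F1}, they make the set of $A$-regular partitions into a crystal isomorphic to $B(\Lambda_0)$. Hence this set agrees with $\cB_\xi$ up to rank $n$, and Theorem \ref{generic} applies.
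\end{proof}

The number of basic sets obtained in this way is unbounded. Indeed, let $n=te$, and take $A_r=\lfloor r\theta\rfloor$ for all $r$, with $\theta$ irrational and $1<\theta<e-1$. The only hook partition of $n$ which is not $A$-regular is the one with arm length $\lfloor t\theta\rfloor$. So we get at least $t(e-2)$ different basic sets.

For special values of $\xi$, every class for $\sim$ contains a label. This gives a regularisation theorem in every level.

\begin{cor}\label{reg}
Let $\theta$ be an integer with $0<\theta<e$. Take $x=e-\theta$ and $y=\theta$, and let $m_c\in\{0,\dots,e-1\}$ be congruent to $-\theta s_c$ modulo $e$. Then every $l$-partition $\mu$ is equivalent to $\la_D$ for exactly one simple module $D$. This module occurs once in $S^\mu$. Every other composition factor $D'$ of $S^\mu$ satisfies $\mu\preceq\la_{D'}$ and $\mu\not\sim\la_{D'}$.
\end{cor}

\begin{proof}
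By Theorem \ref{nongeneric}, only the existence of $D$ needs proof. We use induction on the rank, and we assume $\mu\neq\emptyset$. All $i$-nodes have height congruent to $-\theta i$ modulo $e$, and $x+y=e$. So the jumps of $\sigma_\mu(i,\cdot)$ lie in a single coset of $e\ZZ$.

Let $\gamma$ be a node of $\mu$ of maximal height, and let $i$ be its residue. Then $\gamma$ is removable, and all addable nodes have height less than $h(\gamma)+e$. So the last jump of $\sigma_\mu(i,\cdot)$ is downwards. Hence there is $\tau$ such that this function is maximal on $[\tau,\tau+e)$ and strictly smaller from $\tau+e$ on. In particular, $\mu$ has a removable $i$-node $\rho$ of height $\tau$. By \eqref{jump} applied to $\mu$, the maximum of $\sigma_{\mu-\rho}(i,\cdot)$ is positive and is first attained at $\tau$.

By induction, $\mu-\rho\sim\la_{D^-}$ for some simple module $D^-$. Then $\sigma_{\mu-\rho}=\sigma_{\la_{D^-}}$, so $\varphi_i(D^-)>0$ by \eqref{bound}. Put $D=\tf_iD^-$ and write $\la_D=\la_{D^-}+\alpha$. By \eqref{jump} and \eqref{shape} applied to $D$, the maximum of $\sigma_{\la_{D^-}}(i,\cdot)$ is first attained at $h(\alpha)$. Therefore $h(\alpha)=\tau$, and $\mu\sim\la_D$.
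\end{proof}

\begin{ex}
Consider the principal block of $k\mathfrak S_6$ in characteristic $3$. We name its simple modules by their dimensions. The table gives the sum of the heights, for $m_1=0$, and the decomposition matrix.
$$
\begin{array}{l|c|ccccc}
\la&\sum h&1&4&6&1'&4'\\\hline
(6)&15x&1&.&.&.&.\\
(5,1)&10x+y&1&1&.&.&.\\
(4,1^2)&6x+3y&.&1&1&.&.\\
(3^2)&6x+3y&.&1&.&1&.\\
(3,2,1)&4x+4y&1&1&1&1&1\\
(2^3)&3x+6y&1&.&.&.&1\\
(3,1^3)&3x+6y&.&.&1&.&1\\
(2,1^4)&x+10y&.&.&.&1&1\\
(1^6)&15y&.&.&.&1&.
\end{array}
$$
For $(x,y)=(3-\theta,\theta)$, the labels $\la_D$ are as follows.
$$
\begin{array}{c|ccccc}
&1&4&6&1'&4'\\\hline
\theta<1&(6)&(5,1)&(4,1^2)&(3^2)&(3,2,1)\\
1<\theta<3/2&(6)&(5,1)&(4,1^2)&(1^6)&(2,1^4)\\
3/2<\theta<2&(6)&(5,1)&(3,1^3)&(1^6)&(2,1^4)\\
2<\theta&(2^3)&(3,2,1)&(3,1^3)&(1^6)&(2,1^4)
\end{array}
$$
The first and last lines consist of the $3$-regular and the $3$-restricted partitions. The two middle lines do not arise from any $\xi$ with $x+y=0$. At $\theta=3/2$ we have $(4,1^2)\sim(3,1^3)$, and the module of dimension $6$ occurs once in each of these two Specht modules.
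\end{ex}

\end{document}
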